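\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proofclaim}{\noindent{\em Proof of the claim.}}{\hfill $\diamond$ \medskip}

\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXPTIME}{\textsf{EXPTIME}}
\newcommand{\XP}{\textsf{XP}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\cH}{\mathcal{H}}

\title{Complexity of Maker-Breaker Games with Movable Tokens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of token positional games. These are Maker-Breaker games in which Maker has $a$ tokens, Breaker has $b$ tokens, and a token that is already on the board may be moved to any unoccupied vertex. Bagan, Deschamps, Galliot, Mikala\v{c}ki, and Oijid showed that deciding the winner is \PSPACE-hard and in \EXPTIME. We close this gap by proving that the problem is \EXPTIME-complete, even if the hypergraph is $4$-uniform and $a=b$.

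We then turn to games with few tokens, for which the problem was known to be in \XP\ parameterized by $a+b$. We prove that it is \XP-complete and that, for every fixed $a=b\geq 17$, instances of size $n$ cannot be solved in time $O(n^{\gamma})$ for any $\gamma<(a-4)/12$. This lower bound is unconditional, and it shows that exhaustive search is optimal up to a constant factor in the exponent. Lastly, we prove that the Maker-Maker version is \EXPTIME-complete on $5$-uniform hypergraphs.
\end{abstract}

\section{Introduction}

A positional game is played on a hypergraph $\cH$, whose vertex set is called the \emph{board} and whose edges are called the \emph{winning sets}. In the Maker-Breaker convention, which goes back to Erd\H{o}s and Selfridge~\cite{ES73}, the two players take one free vertex each in turn. Maker tries to own a whole edge, and Breaker tries to stop her. We refer to the books~\cite{Beck08,HKSS14} for the general theory.

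In these games, a vertex never changes hands. This is not so in several traditional relatives of Tic-Tac-Toe, such as Terni Lapilli and Les Pendus, where each player has only three pieces and moves them once they have all been placed. \emph{Token positional games} bring this feature to arbitrary hypergraphs. They were first mentioned in the thesis of Galliot~\cite{Galliot23}, and their systematic study was started by Bagan, Deschamps, Galliot, Mikala\v{c}ki, and Oijid~\cite{BDGMO26}, who also recount their history. In the \emph{$(a,b)$-game} on $\cH$, Maker has $a$ tokens and Breaker has $b$ tokens. A move consists in putting one's own token, either an unused one or one taken from the board, on an unoccupied vertex. Maker wins if her tokens ever cover an edge.

\subsection{Complexity of positional games}

Deciding the winner of a classical Maker-Breaker game is \PSPACE-complete by a theorem of Schaefer~\cite{Schaefer78}. The size of the edges needed for this was brought down from eleven to six by Rahman and Watson~\cite{RW23}, to five by Koepke~\cite{Koepke25}, and to four by Galliot~\cite{Galliot25}. For edges of size at most three, Galliot, Gravier, and Sivignon~\cite{GGS22} gave a polynomial-time algorithm. The Maker-Maker convention, in which the first player to own an edge wins, is also \PSPACE-complete~\cite{Byskov04}.

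Token positional games contain the classical ones, and so they are \PSPACE-hard on $4$-uniform hypergraphs. However, the length of a play is no longer bounded by the size of the board, and the best known upper bound is \EXPTIME~\cite{BDGMO26}. Bagan {\it et al.} proved \EXPTIME-completeness for a variant in which the tokens must slide along the edges, and they solved the case $b=1$ in polynomial time. The complexity of the $(a,b)$-game itself remained open.

Games in which moves can be undone are often \EXPTIME-complete (see, {\it e.g.},~\cite{KAI79,SC79}). The usual reductions rely on a prescribed starting position, and on rules that say who may play where. The $(a,b)$-game has neither: the board starts empty, every token can reach every unoccupied vertex in one move, and the winning condition is monotone and involves only Maker's tokens.

\subsection{Complexity of games with few tokens}

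On a board of size $n$, the $(a,b)$-game has $n^{O(a+b)}$ positions, and hence it is in \XP\ parameterized by $a+b$~\cite{BDGMO26}. This raises the question of whether the exponent has to grow with the number of tokens. For a few games, such a question has an unconditional answer. Adachi, Iwata, and Kasai~\cite{AIK84} proved that certain games with $k$ pebbles require time $n^{\Omega(k)}$. Building on their work, Berkholz~\cite{Berkholz12} proved the same for the Boolean pebble game with which Atserias and Dalmau~\cite{AD08} characterized the width of resolution proofs.

\subsection{Our contributions}

In Section~\ref{sec:hardness}, we show that token positional games simulate the Boolean pebble game exactly, with one token of Maker for each pebble (Theorem~\ref{thm:simulation}). Together with Berkholz's results, this proves that deciding the winner of the $(a,b)$-game is \EXPTIME-complete on $r$-uniform hypergraphs for every $r\geq 4$, even when $a=b$ (Theorem~\ref{thm:exptime}). Thus, \EXPTIME-hardness appears at the very edge size at which the classical game becomes \PSPACE-hard.

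In our construction, Maker stores the value of a variable with a single token, and Breaker's forced reply selects this value. Breaker defends with a pairing strategy, a device that goes back to Hales and Jewett~\cite{HJ63} and was adapted to tokens in~\cite{BDGMO26}. The difference here is that the pairing is not fixed. It exists only for the variables on which Maker currently has a token, and it is chosen anew whenever she comes back to a variable.

In Section~\ref{sec:few}, we deduce that the problem is \XP-complete parameterized by $a+b$, and that it requires time $n^{\Omega(a)}$ when $a=b$. In particular, it is not fixed-parameter tractable (\FPT), with no complexity assumption. In Section~\ref{sec:makermaker}, we carry the \EXPTIME-completeness over to the Maker-Maker convention, which is that of the traditional games above. Section~\ref{sec:conclusion} lists the cases that remain open.

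\section{Preliminaries}\label{sec:preliminaries}

All hypergraphs are finite and are given by the lists of their vertices and edges. A hypergraph is \emph{$r$-uniform} if all its edges have size $r$.

We use the rules of~\cite{BDGMO26} for the $(a,b)$-game. The board is initially empty and Maker starts. On their turn, a player either passes or puts one of their tokens on an unoccupied vertex. If this token was already on the board, then its previous vertex becomes unoccupied. A player \emph{holds} the vertices that carry their tokens, and we denote by $M$ and $B$ the sets held by Maker and Breaker, respectively. Maker wins as soon as $M$ contains an edge, and Breaker wins if this never happens. In~\cite{BDGMO26}, Breaker also wins when a state of the game is repeated. This does not affect the outcome: if Maker can force a win, then, by always playing so as to minimize the number of rounds she still needs, she wins without repeating a state.

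A \emph{$3$-CNF formula} $\phi$ is a conjunction of non-empty clauses with at most three literals each, and $\|\phi\|$ is its size. A partial assignment \emph{falsifies} a clause if it makes all the literals of that clause false. The \emph{$a$-pebble game} on $\phi$ is played by Spoiler and Duplicator. Its positions are the partial assignments of at most $a$ variables, and it starts from the empty assignment. In each round, Spoiler first erases any of the current values, keeping at most $a-1$ of them. Spoiler then \emph{queries} an unassigned variable, and Duplicator gives it a value in $\{0,1\}$. Spoiler wins as soon as the position falsifies a clause, and Duplicator wins if this never happens.

We need two known results. The \emph{width} of a resolution refutation is the largest number of literals in one of its clauses. Resolution serves only to connect the two statements, and plays no role in our proofs.

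\begin{theorem}[Atserias and Dalmau~\cite{AD08}, see also {\cite[Lemma~6]{Berkholz12}}]\label{thm:AD}
Let $\phi$ be a $3$-CNF formula and $k\geq 3$. Spoiler wins the $(k+1)$-pebble game on $\phi$ if and only if $\phi$ has a resolution refutation of width at most $k$.
\end{theorem}

\begin{theorem}[Berkholz~{\cite[Theorems~1 and~3, Corollary~4]{Berkholz12}}]\label{thm:Berkholz}
Consider the problem of deciding whether a $3$-CNF formula $\phi$ has a resolution refutation of width at most $k$.
\begin{enumerate}
\item[(i)] It is \EXPTIME-complete when $k$ is part of the input.
\item[(ii)] It is \XP-complete parameterized by $k$.
\item[(iii)] For every fixed $k\geq 15$, no multi-tape Turing machine decides it in time $O(\|\phi\|^{(k-3)/12})$.
\end{enumerate}
\end{theorem}

\section{Hardness Results}\label{sec:hardness}

In this section, we first translate the pebble game into a token positional game, and then derive our main result. The translation has to preserve the number of pebbles exactly, since one additional pebble may change the winner.

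\subsection{Simulating the pebble game}

\begin{theorem}\label{thm:simulation}
Let $r\geq 4$ be fixed. Given a $3$-CNF formula $\phi$ with $m$ clauses and integers $b\geq a\geq \max\{6,r\}$, one can construct, in time polynomial in $\|\phi\|$ and $b$, an $r$-uniform hypergraph $\cH_r(\phi,a,b)$ with $O(bm)$ vertices and $O(b^{r-2}m)$ edges such that Maker wins the $(a,b)$-game on $\cH_r(\phi,a,b)$ if and only if Spoiler wins the $a$-pebble game on $\phi$.
\end{theorem}

\begin{proof}
By repeating literals if needed, we write each clause of $\phi$ as a list of exactly three literals. A \emph{variable gadget} $g$ for a variable $x$ consists of five vertices $q^g,u_0^g,u_1^g,v_0^g,v_1^g$ and the three \emph{gadget sets}
\[
\{q^g,u_0^g,u_1^g\},\qquad \{q^g,u_0^g,v_0^g\},\qquad \{q^g,u_1^g,v_1^g\}.
\]
Let $N=a+b+1$. We build $\cH=\cH_r(\phi,a,b)$ as follows, where all the variable gadgets are pairwise vertex-disjoint.

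\begin{itemize}
\item For each variable $x$ of $\phi$, create $N$ variable gadgets for $x$, called \emph{memory gadgets}.

\item For each clause $C=(\ell_1\vee\ell_2\vee\ell_3)$ of $\phi$, create $N$ \emph{clause gadgets}. For $j\in\{1,2,3\}$, let $x_j$ be the variable of $\ell_j$, and let $f_j\in\{0,1\}$ be the value of $x_j$ that makes $\ell_j$ false. Each clause gadget of $C$ consists of a new vertex $w$, three new variable gadgets $g_1,g_2,g_3$ for $x_1,x_2,x_3$, called \emph{test gadgets}, and the \emph{clause set}
\[
\{v_{f_1}^{g_1},\,v_{f_2}^{g_2},\,v_{f_3}^{g_3},\,w\}.
\]

\item For each memory gadget $g$ and each test gadget $h$ for the same variable, and for each $i\in\{0,1\}$, create the \emph{consistency set}
\[
\{q^g,\,u_i^g,\,q^h,\,u_{1-i}^h\}.
\]

\item Add a set $Z$ of $b+r$ new vertices. We call the gadget sets, clause sets, and consistency sets the \emph{targets}. The edges of $\cH$ are all the sets $T\cup Z'$ where $T$ is a target, $Z'\subseteq Z$, and $|Z'|=r-|T|$.
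\end{itemize}

There are $O(Nm)$ targets of size $3$ and $O(N^2m)$ targets of size $4$, which gives the bounds on the size of $\cH$ and on the time needed to construct it.

Maker cannot win without holding a target, since every edge contains one. Conversely, if she holds a target $T$, then she wins: she leaves these tokens in place and puts $r-|T|$ other tokens in $Z$, which is possible as $a\geq r$ and Breaker never holds more than $b$ vertices of $Z$. Hence, we may take Maker's goal to be holding a target.

We say that Maker \emph{threatens} an unoccupied vertex $z$ if she holds all the other vertices of a target containing $z$. Breaker then loses unless he plays on $z$ at once. In particular, Maker wins if, after her move, she threatens two distinct vertices.

\medskip

Suppose first that Spoiler wins the $a$-pebble game on $\phi$. We show that Maker wins on~$\cH$. A gadget is \emph{empty} if none of its vertices is occupied. As there are only $a+b<N$ tokens, every variable always has an empty memory gadget, and every clause always has an empty clause gadget. A variable gadget $g$ is \emph{set to $i$} if Maker holds $q^g$, and both $u_i^g$ and $v_i^g$ are unoccupied. In the next three claims, Maker never moves a token from a vertex named in the claim, except possibly for the move that completes a target. Each claim names at most six vertices held by her, so $a\geq 6$ tokens are enough.

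\begin{claim}\label{clm:query}
If Maker plays on the vertex $q^g$ of an empty variable gadget $g$, then she wins unless Breaker replies on $u_0^g$ or $u_1^g$. If he replies on $u_{1-i}^g$, then $g$ is set to $i$.
\end{claim}

\begin{proofclaim}
After any other reply, including a pass, $u_0^g$ and $u_1^g$ are unoccupied, and so is $v_i^g$ for some $i\in\{0,1\}$. Maker plays on $u_i^g$, and threatens both $u_{1-i}^g$ and $v_i^g$. The second statement follows from the definition.
\end{proofclaim}

\begin{claim}\label{clm:consistency}
If, on Maker's turn, a memory gadget $g$ is set to $i$ and a test gadget $h$ for the same variable is set to $1-i$, then she wins.
\end{claim}

\begin{proofclaim}
Maker plays on $u_i^g$. She threatens $v_i^g$ through a gadget set, and $u_{1-i}^h$ through a consistency set.
\end{proofclaim}

\begin{claim}\label{clm:clause}
If, on Maker's turn, the test gadgets $g_1,g_2,g_3$ of a clause gadget are set to $f_1,f_2,f_3$, respectively, and its vertex $w$ is unoccupied, then she wins.
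\end{claim}

\begin{proofclaim}
For $j=1$ and then $j=2$, Maker plays on $v_{f_j}^{g_j}$. This threatens $u_{f_j}^{g_j}$, so Breaker has to reply there. She then plays on $v_{f_3}^{g_3}$, and threatens both $u_{f_3}^{g_3}$ and $w$.
\end{proofclaim}

Maker now follows a winning strategy of Spoiler. If $p$ is the current position of the pebble game, then she maintains that, on her turn, each variable $x$ assigned by $p$ has a designated memory gadget $g$ that is set to $p(x)$. Her token on the vertex $q^g$ of such a gadget is \emph{reserved}.

When Spoiler erases a value, the corresponding token stays on the board but is no longer reserved. When Spoiler queries $x$, at most $a-1$ tokens are reserved, and Maker puts an unreserved token on the vertex $q^g$ of an empty memory gadget $g$ for $x$. By Claim~\ref{clm:query}, we may assume that Breaker replies on $u_{1-i}^g$ for some $i$. Maker takes $i$ as Duplicator's answer and designates $g$. The only two vertices that became occupied in this round are in $g$, and no reserved token was moved. Thus, the other designated gadgets are still set to their values, whichever token Breaker used.

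After finitely many rounds, $p$ falsifies a clause $C$. With the notation of the construction, $p(x_j)=f_j$ for all $j\in\{1,2,3\}$. Maker keeps reserved only the at most three tokens of $x_1,x_2,x_3$, and chooses an empty clause gadget of $C$. For $j=1,2,3$ in turn, she puts an unreserved token on $q^{g_j}$ and reserves it, which is possible since $a\geq 6$. By Claim~\ref{clm:query}, we may assume that Breaker replies on $u_0^{g_j}$ or $u_1^{g_j}$ each time. If some $g_j$ is thereby set to $1-f_j$, then Maker wins by Claim~\ref{clm:consistency}. Otherwise, she wins by Claim~\ref{clm:clause}.

\medskip

Suppose now that Duplicator wins the $a$-pebble game on $\phi$. We show that Breaker wins on~$\cH$. He answers a pass with a pass. We split any other move of Maker into two steps: she \emph{lifts} a token (nothing happens in this step if the token is unused), and then she \emph{places} it. A variable is \emph{active} if Maker holds a vertex of some variable gadget for it, be it a memory gadget or a test gadget.

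Breaker maintains an assignment $p$ of the active variables. After a lift, he erases the value of any variable that is no longer active. At this point, Maker has at most $a-1$ tokens on the board, so at most $a-1$ values remain. If the placement makes a variable active, then he queries it in the pebble game, and gives it the value prescribed by Duplicator's winning strategy. Thus, $p$ is always a restriction of a position reached by this strategy, and hence
\begin{equation}\label{eq:consistent}
\text{$p$ never falsifies a clause of $\phi$.}
\end{equation}

If $g$ is a variable gadget for an active variable $x$, and $p(x)=i$, then we call
\[
\{q^g,u_{1-i}^g\}\qquad\text{and}\qquad\{u_i^g,v_i^g\}
\]
the \emph{pairs} of $g$, and we call its fifth vertex $v_{1-i}^g$ \emph{loose}. The vertex $w$ of each clause gadget is always loose. As long as a token of Maker stays in a gadget for $x$, the value $p(x)$ does not change, and neither do the pairs and the loose vertices of the gadgets for $x$.

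\begin{claim}\label{clm:invariant}
After each move of Maker, Breaker can reply so that the following hold.
\begin{enumerate}
\item[(a)] If one vertex of a pair is in $M$, then the other one is in $B$.
\item[(b)] If a clause set contains a loose vertex of $M$, then it contains a vertex of $B$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
Both properties hold for the empty board. Assume that they hold before a move of Maker. Let $M'$ be the set that she holds after the lift, and $z$ the vertex on which she places her token, so that $M=M'\cup\{z\}$. The tokens on $M'$ have not moved. Therefore, every vertex of $M'$ has kept its pair or its status as a loose vertex, and (a) and~(b) hold with $M'$ in place of $M$.

We assign \emph{guards} in $B$ to the vertices $y\in M'$. If $y$ is in a pair, then its guard is the other vertex of that pair. If $y$ is loose and belongs to a clause set, which is then unique, its guard is any one vertex of $B$ in that set. The other vertices of $M'$ have no guard. There are at most $|M'|\leq a-1<b$ guards, so Breaker has a \emph{spare} token that is unused or lies on a vertex that is not a guard. Moving it preserves (a) and~(b) for $M'$. It remains to deal with $z$.

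\begin{itemize}
\item Assume that $z$ is in a pair $\{z,z'\}$. Then $z'\notin M'$, since otherwise (a) for $M'$ would give $z\in B$, and Maker could not have played on $z$. If $z'\in B$, then Breaker passes. Otherwise, $z'$ is unoccupied, and he puts his spare token there.

\item Assume that $z$ is loose and belongs to the clause set $T=\{v_{f_1}^{g_1},v_{f_2}^{g_2},v_{f_3}^{g_3},w\}$ of a clause~$C$. If $T$ meets $B$, then Breaker passes. Otherwise, (b) for $M'$ shows that $z$ is the only loose vertex in $M\cap T$. Suppose that $T\subseteq M$. Since $w$ is loose, we have $z=w$. The three vertices $v_{f_j}^{g_j}$ are then in $M$ and not loose, which means that $x_j$ is active and $p(x_j)=f_j$ for all $j$. So $p$ falsifies $C$, contradicting~\eqref{eq:consistent}. Hence, $T$ has an unoccupied vertex, and Breaker puts his spare token there.

\item In all the other cases, (a) and~(b) require nothing for $z$, and Breaker passes.
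\end{itemize}
In each case, (a) and~(b) hold for $M$ after Breaker's reply.
\end{proofclaim}

The proof of Claim~\ref{clm:invariant} does not assume that Maker's move failed to complete a target, and Breaker's reply does not change $M$. As $M$ and $B$ are disjoint, it follows that $M$ never contains a pair, by~(a), nor a clause set, by~(b) applied to its vertex $w$.

Finally, suppose that $M$ contains a gadget set or a consistency set. Then the corresponding variable $x$ is active. If $p(x)=i$, then the gadget sets $\{q^g,u_0^g,u_1^g\}$ and $\{q^g,u_{1-i}^g,v_{1-i}^g\}$ contain the pair $\{q^g,u_{1-i}^g\}$, while $\{q^g,u_i^g,v_i^g\}$ contains the pair $\{u_i^g,v_i^g\}$. A consistency set $\{q^g,u_i^g,q^h,u_{1-i}^h\}$ contains the pair $\{q^h,u_{1-i}^h\}$ if $p(x)=i$, and the pair $\{q^g,u_i^g\}$ if $p(x)=1-i$. In every case $M$ contains a pair, a contradiction. Thus, Maker never holds a target, and Breaker wins.
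\end{proof}

\begin{remark}\label{rem:anystart}
Maker's strategy in the proof above does not need the board to be empty at the start, since she only ever begins playing in empty gadgets. If Spoiler wins, then she wins from every position in which it is her turn.
\end{remark}

\subsection{The $(a,b)$-game}

\begin{theorem}\label{thm:exptime}
For every fixed $r\geq 4$, given an $r$-uniform hypergraph $\cH$ and integers $a$ and $b$, deciding whether Maker wins the $(a,b)$-game on $\cH$ is \EXPTIME-complete, even if $a=b$.
\end{theorem}

\begin{proof}
On a board of size $n$, this is a reachability game with at most $2\cdot 3^n$ states, so the problem is in \EXPTIME, as observed in~\cite{BDGMO26}.

For the hardness, let $(\phi,k)$ be an instance of the problem of Theorem~\ref{thm:Berkholz}(i). A refutation never needs clauses with more literals than there are variables, so we may assume that $k\leq\|\phi\|$. If $k+1<\max\{6,r\}$, then we solve the instance in polynomial time by deriving all the clauses that can be derived in width at most $k$. Otherwise, we set $a=b=k+1$ and construct $\cH_r(\phi,a,b)$ in polynomial time. By Theorems~\ref{thm:AD} and~\ref{thm:simulation}, Maker wins if and only if $\phi$ has a resolution refutation of width at most $k$.
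\end{proof}

Whether Maker can win within polynomially many rounds can be decided in polynomial space by exploring the game tree. This gives the following.

\begin{corollary}
Unless $\PSPACE=\EXPTIME$, the number of rounds that Maker needs in the $(a,a)$-games that she wins on $4$-uniform hypergraphs is not bounded by any polynomial in the size of the board.
\end{corollary}

\section{Lower Bounds for Few Tokens}\label{sec:few}

In this section, we take the number of tokens as the parameter. The reduction above uses one token per pebble, and its output has a linear number of edges when this number is fixed. We can therefore transfer the other two parts of Theorem~\ref{thm:Berkholz}, with essentially no loss in the exponent.

\begin{theorem}\label{thm:xp}
Deciding whether Maker wins the $(a,b)$-game on a $4$-uniform hypergraph is \XP-complete parameterized by $a+b$, even if $a=b$.
\end{theorem}

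\begin{proof}
On a board of size $n$, there are at most $2(n+1)^{a+b}$ states, so the problem is in \XP~\cite{BDGMO26}. The reduction in the proof of Theorem~\ref{thm:exptime} runs in polynomial time and has $a+b=2k+2$. It is thus a parameterized reduction, and we conclude by Theorem~\ref{thm:Berkholz}(ii).
\end{proof}

\begin{theorem}\label{thm:unconditional}
Let $a\geq 17$ and $\gamma<(a-4)/12$ be fixed. No multi-tape Turing machine decides in time $O(\|\cH\|^{\gamma})$ whether Maker wins the $(a,a)$-game on a given $4$-uniform hypergraph $\cH$, where $\|\cH\|$ is the length of the encoding of $\cH$.
\end{theorem}

\begin{proof}
Suppose that such a machine exists. Since $(a-4)/12>1$, we may increase $\gamma$ so that $1<\gamma<(a-4)/12$. Let $k=a-1$, and let $\phi$ be a $3$-CNF formula of size $s$. As $a$ is fixed, $\cH_4(\phi,a,a)$ has a bounded number of vertices and edges for each variable and for each clause of $\phi$. Each of them can be written down from that variable, or from that clause and its index. Hence, after sorting the occurrences of the variables to list the distinct ones, a multi-tape Turing machine outputs $\cH_4(\phi,a,a)$ in time $s(\log s)^{O(1)}$.

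By Theorems~\ref{thm:AD} and~\ref{thm:simulation}, running the supposed machine on this output decides whether $\phi$ has a resolution refutation of width at most $k$. The total time is $s^{\gamma}(\log s)^{O(1)}=O(s^{(k-3)/12})$, which contradicts Theorem~\ref{thm:Berkholz}(iii).
\end{proof}

An \FPT\ algorithm would have an exponent that does not depend on $a$, so we obtain:

\begin{corollary}
Deciding whether Maker wins the $(a,b)$-game is not \FPT\ parameterized by $a+b$, even on $4$-uniform hypergraphs.
\end{corollary}

\section{The Maker-Maker Convention}\label{sec:makermaker}

In the \emph{Maker-Maker game with $t$ tokens} on $\cH$, both players have $t$ tokens and move as before. The first one to hold an edge wins, and the game is a draw if this never happens. As in Byskov's reduction for classical games~\cite{Byskov04}, we deprive the second player of any threat by adding a vertex that lies in all the edges.

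\begin{theorem}\label{thm:makermaker}
For every fixed $r\geq 5$, given an $r$-uniform hypergraph and an integer $t$, deciding whether the first player wins the Maker-Maker game with $t$ tokens is \EXPTIME-complete.
\end{theorem}

\begin{proof}
Membership in \EXPTIME\ follows as in Theorem~\ref{thm:exptime}. As in that proof, it is enough to reduce from the $a$-pebble game on a formula $\phi$, where $\max\{6,r-1\}\leq a\leq\|\phi\|+1$. Let $t=a+1$. Let $\cH'$ be obtained from $\cH=\cH_{r-1}(\phi,a,a+1)$ by adding the same new vertex $y$ to every edge.

Suppose that Spoiler wins. The first player puts a token on $y$ and never moves it, so that her opponent can never hold an edge. From then on, she is playing the $(a,a+1)$-game on $\cH$ as Maker, with Breaker moving first. She wins by Theorem~\ref{thm:simulation} and Remark~\ref{rem:anystart}.

Suppose now that Duplicator wins. If $y$ is ever unoccupied on the second player's turn, then the first player holds no edge at that moment. The second player puts a token on $y$ and passes from then on, and the first player never wins. Until this happens, the first player has played on $y$ in her first move and has left that token there, so she has only $a$ tokens for $\cH$. During this time, the second player passes once and then follows Breaker's winning strategy in the $(a,a+1)$-game on $\cH$, given by Theorem~\ref{thm:simulation}. Again, the first player never holds an edge.
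\end{proof}

\section{Further Work}\label{sec:conclusion}

The $(a,b)$-game is solved on $2$-uniform hypergraphs~\cite{BDGMO26}, and it is \EXPTIME-complete on $r$-uniform hypergraphs for all $r\geq 4$. We have not resolved the case $r=3$. There, a Maker who wins the classical game already wins with three tokens~\cite{BDGMO26}, and the classical game is solvable in polynomial time~\cite{GGS22}. Any hardness would therefore have to come from Breaker running out of tokens. If Breaker wins the classical game on a $3$-uniform hypergraph, does he also win the $(a,a)$-game on it for every $a$?

Our reduction also needs Breaker to have as many tokens as Maker, whereas the case $b=1$ is solvable in polynomial time~\cite{BDGMO26}. What is the complexity for $b=2$, or for any other fixed $b$, when $a$ is part of the input? Finally, we do not know whether Theorem~\ref{thm:makermaker} holds for $4$-uniform hypergraphs, on which the classical Maker-Maker game is \PSPACE-complete~\cite{Galliot25}.

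\end{document}
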